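\documentclass[aps,pre,amsmath,amssymb,eqsecnum,notitlepage]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Exact Statistics of Current Redistribution in Small-World Resistor
Networks: Limit Law, Fat Tail, and Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statistics of the current-redistribution factors $\Delta$ in
Newman--Watts networks of $N\to\infty$ sites is determined rigorously for
every fixed shortcut density $p>0$. The distribution of $N\Delta$ is
self-averaging and converges to an explicit mixture of Lorentz
distributions. The expected number of bonds with $|\Delta|>t$ is
asymptotic to $4p/(ht)$ throughout the range $1/N\ll t\ll1$, where $h(p)$
is the entropy of current splitting on a random tree. This also gives the
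exact leading behavior of the mean of $|\Delta|$. The results correct the
half-Lorentz law that had been inferred from simulations and explain its
approximate success.
\end{abstract}

\maketitle

\section{Introduction}

When a line of a power grid fails, its flow is taken over by other lines,
which may then be overloaded in turn. In the DC approximation the grid is
a resistor network, and the failure of a bond $e$ changes the current in
another bond $f$ according to
\begin{equation}
 I'_f=I_f+I_e\,\Delta_{f,e}\,.
\end{equation}
The distribution of the current-redistribution factors $\Delta_{f,e}$ is
the basic input of stochastic cascade models.

Lehmann and Bernasconi~\cite{LB} studied this distribution for a ring of
$N$ sites with about $pN$ random shortcuts. Their simulations suggested
that it is self-averaging for large $pN$ and has the half-Lorentz form
\begin{equation}
 \label{eq:LB}
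 \mathrm{cdf}(|\Delta|)\approx\frac2\pi\arctan(pN|\Delta|)\,,\qquad
 \langle\!\langle|\Delta|\rangle\!\rangle\approx
 \frac2\pi\,\frac{\ln(pN)}{pN}\,,
\end{equation}
where the mean is over bonds and realizations. Kaiser and
Witthaut~\cite{KW} later reported approximately log-normal factors in a
range of topologies. Other work concerns the decay of $\Delta$ with
distance~\cite{Strake} and the distribution of two-point resistances in
sparse random graphs~\cite{ACE}. The leading behavior of these resistances
cancels in a typical $\Delta$, which is of order $1/N$.

The closest rigorous results are upper bounds for arbitrary graphs. Let a
unit current be driven between the ends of a random bond. Schild, Rao and
Srivastava~\cite{SRS} proved that the mean sum of the absolute bond
currents is $O(\ln^2N)$, and Gurel-Gurevich, Nachmias and
Sachdeva~\cite{GNS} improved this to $O(\ln N)$. These bounds determine
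neither a distribution nor its constants.

In the present paper we derive the limit law, the tail on all intermediate
scales, and the mean for the model of Ref.~\cite{LB}. The method is to
reconnect a few bonds at random. This shows that the open-circuit voltages
of the branches meeting at a site are independent, so that Kirchhoff's
laws become a recursive distributional equation~\cite{AB}. For independent
weights, equations of this type are solved by the theory of the smoothing
transform~\cite{DL,Caliebe,AM}, from which we take the idea of
conditioning on the tree to obtain an infinitely divisible law. In our
case the weights depend on the entire branches, and a separate argument is
needed.

Section~\ref{sec:tree} introduces the model and its local tree, and
Sec.~\ref{sec:results} states the results. Section~\ref{sec:finite}
collects the properties of the finite network from which the limit law
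(Sec.~\ref{sec:bulk}) and the tail (Sec.~\ref{sec:tail}) are derived. We
conclude in Sec.~\ref{sec:concl}. Auxiliary estimates are proved in the
Appendices.

\section{Redistribution Factors and the Local Tree}
\label{sec:tree}

\subsection{Network Model}

The network $G$ is an oriented ring of $N$ sites, labeled in random order.
Each pair of non-neighboring sites is joined by a shortcut, independently
with probability $2p/N$, and all bonds have unit resistance. The density
$p>0$ is fixed. The letter $K$ denotes constants that do not depend on
$N$, and $\langle\cdot\rangle$ is the average over sites. We write $d_y$
for the degree of site $y$, and $\vol U=\sum_{y\in U}d_y$.

Let $Y$ be the admittance matrix and $X$ its pseudo-inverse. For a bond
$f=(i,j)$, put $\kappa_f=1-R_{ij}$, where
$R_{ij}=X_{ii}+X_{jj}-2X_{ij}$ is the two-point resistance. If the bond
$e=(m,n)\ne f$ fails, then~\cite{LB}
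\begin{equation}
 \Delta_{f,e}=(X_{im}-X_{in}-X_{jm}+X_{jn})/\kappa_e\,,\qquad
 |\Delta_{f,e}|\le1\,.
\end{equation}

\subsection{Conductances and Entropy}

By the standard branching approximation, the neighborhoods of finitely
many independent uniform sites converge to independent copies of a random
tree with three types of sites. A site of type L (left) has one child of
type L, a site of type R (right) has one child of type R, and a site of
type S (shortcut) has one child of each of these two types. In addition,
every site has a Poisson$(2p)$ number of children of type S. The root $o$
has type S.

Let $T_v$ be the branch consisting of $v$ and its descendants, and let
$C_v$ be its conductance from $v$ to infinity. With $w$ running over the
children of $v$, we have
\begin{equation}
 \label{eq:C}
 C_v=\sum_w c_w\,,\qquad c_w=\frac{C_w}{1+C_w}\,,\qquad
 \theta_w=\frac{c_w}{C_v}\,.
\end{equation}
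The product $\nu_v$ of the ratios $\theta$ along the path to $v$ is the
fraction of a current injected at the root that passes through $v$. In
every generation $l$, $\sum_{|v|=l}\nu_v=1$. A generic branch of type
$\tau$ is denoted by $T$, its conductance by $C$, and the corresponding
expectation by $\E_\tau$. All moments of $1/C$ are finite. Indeed, each
branch contains a binary tree whose links are chains of geometrically
distributed length, and Minkowski's inequality bounds the moments of the
energy of the flow that splits equally on this tree.

Removing the bond from $o$ to a child $w$ leaves two branches, with
conductances $C_w$ and $C'_w=C_o-c_w$. For this bond,
\begin{equation}
 \kappa_w=(1+1/C_w+1/C'_w)^{-1}=c_wC'_w/C_o\,.
\end{equation}
Under $\E\sum_w$, the two branches are independent and have types (L,R),
(R,L) or (S,S), with weights $1$, $1$ and $2p$. They may therefore be
interchanged. For a function $F$ of a branch, define
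\begin{equation}
 \M[F]=\E\sum_w\kappa_wF(T_w)\,,\qquad PF(T)=\sum_w\theta_wF(T_w)\,.
\end{equation}
Interchanging the branches turns $\M[PF]$ into
$\E\sum_{w\ne w'}c_wc_{w'}F(T_w)/C_o$ and $\M[1/C]$ into
$\E\sum_wc_w/C_o$. Moreover, $\M[1]+2\M[1/C]$ is the mean degree $2+2p$.
Hence
\begin{equation}
 \label{eq:M}
 \M[PF]=\M[F]\,,\qquad \M[1/C]=1\,,\qquad \M[1]=2p\,.
\end{equation}
Thus $\M$ is the multitype version of the known stationary measure for
harmonic flow on a Galton--Watson tree~\cite{LPP,Lin,Rousselin}. The
splitting entropy $\mathcal S=-\sum_w\theta_w\ln\theta_w=\ln C-P\ln c$
has the integral
\begin{equation}
 \label{eq:h}
 h=\M[\mathcal S]=\M[\ln(1+C)]
 =2\,\E\frac{\ln(1+A)}{1+1/A+1/A'}+2p\,\E\frac{\ln(1+B)}{1+1/B+1/B'}\,.
\end{equation}
Here $A,A'$ are the conductances of independent branches of type R, and
$B,B'$ those of independent branches of type S. Their laws are obtained by
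iterating Eq.~\eqref{eq:C} from $C=\infty$.

We need two further properties of the tree, both proved in
Appendix~\ref{app:rigid}. Call a function $\rho(T,k)\ge0$ of a branch and
of $k>0$ \emph{admissible} if it is nondecreasing in $k$ and
$\E_\tau\rho(T,k)\le Kk$ for each type. First, for admissible $\rho$ and
$F\ge0$,
\begin{equation}
 \label{eq:sums}
 \E\sum_{|v|=l}\rho(T_v,\nu_vk)\le Kk\,,\qquad
 \E\sum_{|v|=l}\nu_v^{3/2}F(T_v)\le Kq^l\max_\tau\E_\tau F\,,
\end{equation}
with $K$ and $q<1$ independent of $l$. In particular,
$\max_{|v|=l}\nu_v\to0$ almost surely. The second property replaces a
renewal theorem.

\medskip
\noindent\textbf{Lemma.} \emph{If $\rho$ is admissible and
$\rho(T,k)=\sum_w\rho(T_w,\theta_wk)$ almost surely for all $k$, then
$\rho(T,k)=Hk$ almost surely. The constant $H$ is the same for all three
types.}

\subsection{Open-Circuit Voltages}

Let $\phi$ be a potential on the tree with $Y\phi=-\chi$, so that a
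constant current $\chi$ is extracted at each site. The open-circuit
(Th\'evenin) voltage of $T_v$ is
\begin{equation}
 \label{eq:V}
 V_v=\phi(v)+\frac1{C_v}\Big[\sum_w\big(\phi(w)-\phi(v)\big)-\chi\Big]\,.
\end{equation}
For the whole tree, $V_o=\phi(o)$. Kirchhoff's law gives
\begin{equation}
 \label{eq:rec}
 \phi(w)-\phi(v)=c_w[V_w-\phi(v)]\,,\qquad
 V_v=\sum_w\theta_wV_w-\chi/C_v\,.
\end{equation}
For a bond at the root, let $V'_w$ be the voltage of the branch opposite
to $T_w$. Then
\begin{equation}
 \label{eq:bond}
 \phi(w)-\phi(o)=\kappa_w(V_w-V'_w)=C'_w[\phi(o)-V'_w]\,.
\end{equation}

Let $g$ be the Green function of the tree grounded at infinity. If $u=v$
or $u\notin T_v$, then $g(w,u)=g(v,u)/(1+C_w)$ for each child $w$ of $v$.
By Eq.~\eqref{eq:V}, adding a multiple of $g(\cdot,u)$ to $\phi$ then
\emph{leaves $V_v$ unchanged}.

\section{Statistics of the Redistribution Factors}
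\label{sec:results}

\subsection{Limit Law}

Let $\kappa$ be distributed as $(1+1/A+1/A')^{-1}$ with probability
$1/(1+p)$ and as $(1+1/B+1/B')^{-1}$ otherwise. By Eq.~\eqref{eq:M},
$\E\kappa=p/(1+p)$.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $r\ge1$ and choose failing bonds
$e_1,\dots,e_r$ independently and uniformly. As $N\to\infty$, the
empirical distribution over all oriented bonds $f$ of
$(\kappa_f,N\Delta_{f,e_1},\dots,N\Delta_{f,e_r})$ converges weakly, in
probability, to the law of
\begin{equation}
 \label{eq:law}
 \Big(\kappa,\ \frac{2\pi}h\,\kappa\Lambda_1,\dots,
 \frac{2\pi}h\,\kappa\Lambda_r\Big)\,.
\end{equation}
The $\Lambda_a$ have the Lorentz density $1/[\pi(1+x^2)]$ and are
independent of each other and of $\kappa$.}

\medskip
For one typical network and one typical failure we thus have
\begin{equation}
 \label{eq:cdf}
 \text{fraction of bonds with }N|\Delta|\le x\ \longrightarrow\
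 \frac2\pi\,\E\arctan\frac{hx}{2\pi\kappa}\,.
\end{equation}
The proof also gives the result for ring bonds alone, with
$\kappa=(1+1/A+1/A')^{-1}$.

\subsection{Tail and Mean}

Weak convergence only describes factors of order $1/N$. It does not
determine the mean, to which all scales between $1/N$ and $1$ contribute.
Let $n_e(t)$ be the number of bonds $f\ne e$ with $|\Delta_{f,e}|>t$, for
a uniform bond $e$.

\medskip
\noindent\textbf{Result 2.} \emph{For every sequence $t\to0$ with
$Nt\to\infty$,
\begin{equation}
 \label{eq:tail}
 \E\,n_e(t)=[1+o(1)]\,\frac{4p}{h\,t}\,.
\end{equation}
Moreover,}
\begin{equation}
 \label{eq:mean}
 \langle\!\langle|\Delta|\rangle\!\rangle
 =[\Gamma(p)+o(1)]\,\frac2\pi\,\frac{\ln N}{pN}\,,\qquad
 \Gamma(p)=\frac{2\pi p^2}{(1+p)h}\,.
\end{equation}

\subsection{Comparison with the Half-Lorentz Law}

The characteristic function of $\kappa\Lambda_1$ is $\E e^{-\kappa|k|}$,
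which is exponential only if $\kappa$ is constant. A bond in a
shortcut-free stretch of $\ell$ bonds has $0<\kappa\le1/\ell$, and
stretches of every length occur. The limit law is therefore not Lorentzian
for any $p$. Its power-law tail also excludes a log-normal law.

The tail and the mean both differ from Eq.~\eqref{eq:LB} by the factor
$\Gamma$, which we can bound explicitly. Since $\ln(1+C)$ is convex in
$1/C$, Eq.~\eqref{eq:M} and Jensen's inequality give $h\ge2p\ln(1+2p)$.
If $N_l$ is the size of generation $l$, then
\[
 lh=\M\Big[-\sum_{|v|=l}\nu_v\ln\nu_v\Big]\le\M[\ln N_l]
 \le2p\ln(K\lambda^l)\,,
\]
where $\lambda=\frac12[1+2p+\sqrt{(1+2p)^2+8p}\,]$ is the growth rate of
$\E N_l$. Hence $h\le2p\ln\lambda$, and
\begin{equation}
 \label{eq:Gamma}
 \frac{\pi p}{(1+p)\ln\lambda}\le\Gamma(p)\le
 \frac{\pi p}{(1+p)\ln(1+2p)}\,.
\end{equation}
Using $\lambda\le1+4p$ and $2x/(2+x)\le\ln(1+x)\le x/\sqrt{1+x}$, we find
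$\pi/4\le\Gamma\le\pi/2$ for $p\le1$, the range simulated in
Ref.~\cite{LB}. This explains why unit width gave a reasonable fit. It is
not exact, however: $1.23<\Gamma(1)<1.43$, and $\Gamma\simeq\pi/\ln p$ as
$p\to\infty$.

\section{Potentials in the Finite Network}
\label{sec:finite}

\subsection{Monopoles and Dipoles}

Put $Z_{xy}=NX_{xy}-b$, where the center $b$ is fixed by
$\sum_{x,y}\arctan Z_{xy}=0$. We use two kinds of potential $\phi$. The
\emph{monopole} $\phi(y)=Z_{xy}$ has a uniform site $x$ as its source. The
\emph{dipole} has a uniform bond $e=(m,n)$ as its source and is given by
\begin{equation}
 \label{eq:psi}
 \psi_e(y)=(Z_{my}-Z_{ny})/\kappa_e\,,\qquad
 N\Delta_{f,e}=\psi_e(i)-\psi_e(j)\,.
\end{equation}
Away from the source, $Y\phi=-\chi$ with $\chi=1$ and $\chi=0$,
respectively. Appendix~\ref{app:bounds} proves the following for both
potentials. Here $y$ is an independent uniform site, and the constants are
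uniform in $t>0$.
\begin{enumerate}
\item[(a)] $\vol\{|\phi|>t\}\le NW/t$, where $W$ depends only on the
network and the source, and $\E W^{4/3}\le K$.
\item[(b)] $\E\big[t\,\Prob(|\phi(y)|>t\mid G,y)\big]^{4/3}\le K$.
\item[(c)] The negative part of the monopole satisfies
$\E(Z_{xy})_-^{3/2}\le K$.
\item[(d)] For $u,v$ within bounded distance of finitely many independent
uniform sites, $X_{uv}$ converges to $g(u,v)$, jointly with the
neighborhoods. The limit is zero for sites in different neighborhoods.
\end{enumerate}
By conditional independence, (a) and (b) imply
\begin{equation}
 \label{eq:two}
 \Prob(|\phi_1|>t,\ |\phi_2|>t)\le Kt^{-4/3}
\end{equation}
if $\phi_1,\phi_2$ are the values of one potential at two independent
sites, or of two potentials with independent sources at one site.

\subsection{Resampling the Bonds at a Site}
\label{sec:resample}

Choose $M$ distinct uniform sites $y_1,\dots,y_M$ and cut the ring to the
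right of each. Rejoin the $M$ arcs in a uniformly random cyclic order,
keeping their orientation. Also replace the shortcuts at $y_1$ by a fresh
sample, with far ends $z_1,z_2,\dots$. The change is rejected if it makes
a shortcut parallel to a ring bond, which has probability $O(1/N)$. The
new network $\tilde G$ and the old network $G$ are exchangeable. Except
with probability $O(1/N)$, we can use the same sources in both, and these
are far from the altered sites.

The new right neighbor of $y_1$ is the old right neighbor of some $y_J$.
The index $J$ is uniform among all indices except that of the cut
preceding $y_1$. Except with probability $1/(M-1)$, it can thus be
identified with an independent uniform index in $\{2,\dots,M\}$. We always
let $M\to\infty$ after $N\to\infty$. The branches at $y_1$ in $\tilde G$
then come from \emph{independent} uniform sites of $G$. They are the left
branch of $y_1$, the right branch of $y_J$, and the whole trees of the
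$z_a$.

The voltages of these branches are preserved. To see this, note the exact
identities
\begin{equation}
 \label{eq:pert}
 \tilde X-X=X(Y-\tilde Y)\tilde X\,,\qquad
 1/\tilde\kappa_e-1/\kappa_e
 =N^{-2}\psi_e^{\mathsf T}(Y-\tilde Y)\tilde\psi_e\,.
\end{equation}
Suppose that $\phi$ and $\tilde\phi$ are $O(s)$ at the altered sites, with
$1\le s=o(N)$. For $s=1$ this holds in probability, by (a) and
exchangeability. Apart from the change of $b$ and a factor $1+o(1)$,
Eq.~\eqref{eq:pert} expresses $\tilde\phi-\phi$ as a combination of the
columns $X_{\cdot u}$ at the altered sites $u$, with coefficients $O(s)$.

Take first $s=1$. By (d), this combination is $o(1)$ near a further
independent site. Since $Z_{xy}$ is tight and $\arctan$ is strictly
increasing, it follows that $\tilde b-b\to0$ in probability. Next, for any
$s$, none of the branches listed above contains an altered site other than
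its root. By (d) and the invariance noted after Eq.~\eqref{eq:bond}, their
voltages in $G$ and $\tilde G$ agree up to $o(s)$.

\section{Derivation of the Limit Law}
\label{sec:bulk}

\subsection{Independence of the Branches}

Take two monopoles and $r$ dipoles, all with independent sources. Let
$\mu_N$ be the empirical distribution, over $y$, of the neighborhood of
$y$ marked with these potentials. By (a), the random measures $\mu_N$ are
tight in the local topology. Let $\mu$ be a limit in law along a
subsequence, taken jointly with the variables $W$. Under $\mu$, the
unmarked neighborhood is the tree of Sec.~\ref{sec:tree}.

By Sec.~\ref{sec:resample}, $G$ and $\tilde G$ have the same limit $\mu$.
The marked neighborhood of $y_1$ in $\tilde G$ is a sample from $\mu$, and
its branches and voltages are copied from independent samples from $\mu$.
For almost every $\mu$, therefore, the pairs $(T_w,V_w)$ at the root are
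independent given their types, with laws $\mu_\tau$. The law
$\mu_{\mathrm S}$ is that of the whole tree with voltage $\phi(o)$. Since
$\mu$ is invariant under a step along the ring, $\mu_{\mathrm R}$ is also
the law of the tree with its left branch removed, and likewise for
$\mu_{\mathrm L}$.

Fix such a $\mu$ and a linear combination $\phi$ of the potentials, with
extraction $\chi$. Constants may now depend on both. Let $Q_T$ be the
conditional law of $V$ given the branch $T$. By Eq.~\eqref{eq:rec}, almost
surely
\begin{equation}
 \label{eq:RDE}
 Q_T=\text{law of }\sum_w\theta_wV_w-\chi/C\,,\qquad
 V_w\sim Q_{T_w}\text{ independent}.
\end{equation}

\subsection{Solution of the Recursion}

We first show that
\begin{equation}
 \label{eq:weakV}
 \mu_\tau(|V|>t)\le K/t\,.
\end{equation}
This bound holds for $c_wV_w=\phi(w)-(1-c_w)\phi(o)$ by (a). If the root
of a branch has $d\ge2$ children, then
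$|\theta_wV_w|\le|c_wV_w|/c_{w'}$ for a sibling $w'$. The factor
$1/c_{w'}$ is independent and integrable, so the sum in
Eq.~\eqref{eq:RDE} exceeds $t$ in modulus with probability at most
$Kd^2/t$. This can be averaged over $d$. If the root has one child, we
move to the first site with two or more children. The number $\ell$ of
steps is geometric, and $V$ changes by at most the integrable amount
$|\chi|\ell/C$. This proves Eq.~\eqref{eq:weakV}.

For independent $V,\bar V\sim Q_T$, put
\[
 \rho_0(T,k)=\E\big[\min\{1,k^2(V-\bar V)^2\}\mid T\big]\,.
\]
This function is admissible by Eq.~\eqref{eq:weakV}. The mean of
$\min\{1,(x\pm y)^2\}$ over the two signs is at most
$\min\{1,x^2\}+\min\{1,y^2\}$. Equation~\eqref{eq:RDE} therefore shows
that $\sum_{|v|=l}\rho_0(T_v,\nu_vk)$ increases with $l$. By
Eq.~\eqref{eq:sums}, its limit satisfies the assumptions of the Lemma.
Hence $\rho_0(T,k)\le H_0k$ almost surely, with $H_0$ independent of $T$.

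Iterate Eq.~\eqref{eq:RDE} to generation $l$. The terms $\nu_vV_v$,
centered at their medians, are now uniformly small in probability as
$l\to\infty$. By Khintchine's theorem on triangular arrays~\cite{Feller},
$Q_T$ is infinitely divisible. Its characteristic function obeys
$1-|\hat Q_T(k)|^2\le2\rho_0(T,|k|)$, and hence
\[
 |\hat Q_T(k)|^2\ge\lim_{l\to\infty}\prod_{|v|=l}(1-2H_0\nu_v|k|)
 =e^{-2H_0|k|}\,.
\]
Thus $Q_T$ has no Gaussian part, and its L\'evy measure satisfies
$\int(1-\cos kx)\,\Pi_T(dx)\le H_0|k|$. Averaging over $k$ gives
$\Pi_T(|x|>1/k)\le Kk$.

By uniqueness of the L\'evy measure, each of the functions
$\Pi_T(\pm x>1/k)$ is additive in the sense of the Lemma. They thus equal
$H_\pm k$, and
\begin{equation}
 \label{eq:stable}
 Q_T=\text{law of }a(T)+H_+\xi_+-H_-\xi_-\,.
\end{equation}
Here $\xi_\pm$ are independent, with characteristic function
$\exp(-\frac\pi2|k|-ik\ln|k|)$. Their L\'evy measure is $dx/x^2$ on
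$x>0$, and $\xi_+-\xi_-$ is Lorentzian of width $\pi$. Inserting
Eq.~\eqref{eq:stable} into Eq.~\eqref{eq:RDE} yields
\begin{equation}
 \label{eq:a}
 a=Pa+(H_+-H_-)\,\mathcal S-\chi/C\,.
\end{equation}
Appendix~\ref{app:a} shows that $a$ is integrable. We may thus apply $\M$,
and Eqs.~\eqref{eq:M} and \eqref{eq:h} give
\begin{equation}
 \label{eq:balance}
 (H_+-H_-)\,h=\chi\,.
\end{equation}

If $\chi=0$, then $H_+=H_-$ and $a=Pa$. The inequality $|a|\le P|a|$ is an
equality by stationarity, so the Lemma applies to $k\max(\pm a,0)$, and
$a$ is constant. Equation~\eqref{eq:bond} now shows that, given the tree,
\begin{equation}
 \label{eq:cauchy}
 [\phi(w)-\phi(o)]/\kappa_w\ \text{ is centered Lorentzian of width }
 2\pi H_+\,.
\end{equation}

\subsection{Determination of the Width}

For a monopole, (c) implies that $V$ has an integrable negative part for
almost every $\mu$. Hence $H_-=0$, and $H_+=1/h$ by
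Eq.~\eqref{eq:balance}.

For any of our potentials,
$H_++H_-=\lim_{t\to\infty}t\,\mu(|\phi(o)|>t)$. For two independent
sources, Eq.~\eqref{eq:two} shows that $\min(|\phi_1|,|\phi_2|)$ is
$\mu$-integrable almost surely, so their joint tail is $o(1/t)$. The value
of $H_++H_-$ for a combination $\sum\beta_a\phi_a$ is therefore the sum of
the individual values, weighted with $|\beta_a|$. In particular, the
difference $\phi$ of the monopoles at $x_1$ and $x_2$ has $H_\pm=1/h$.

For a dipole, we use the symmetry of $Z$ in the form
\[
 \psi_e(x_1)-\psi_e(x_2)=[\phi(m)-\phi(n)]/\kappa_e\,.
\]
By Eq.~\eqref{eq:cauchy} and (d), the right side tends to a Lorentz
variable of width $2\pi/h$. Given $\mu$, the left side tends to one of
width $2\pi H_+$, where $H_+$ belongs to the dipole. Thus
$\E e^{-2\pi H_+|k|}=e^{-2\pi|k|/h}$ for all $k$, and $H_+=1/h$ almost
surely.

Finally, apply Eq.~\eqref{eq:cauchy} to $\sum_a\beta_a\psi_{e_a}$ for all
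rational $\beta_a$. The width is $(2\pi/h)\sum_a|\beta_a|$, which
identifies the joint characteristic function as that of
Eq.~\eqref{eq:law}. Averages over bonds follow from averages over sites
because the degrees are uniformly integrable. The limit is deterministic
and does not depend on the subsequence, which proves Result~1.

\section{Derivation of the Tail and the Mean}
\label{sec:tail}

\subsection{Neighborhoods with a Large Potential}

Let $s=Nt$, so that $s\to\infty$ and $s=o(N)$. For a monopole or a dipole,
let $\mathcal N_N$ be $s$ times the law of the neighborhood of a uniform
site $y$, marked with $\zeta=\phi/s$. Let $U$ be a ball of fixed radius
about $y$, and let $\mathcal B$ be any event that does not involve the
source. Since the sizes of such balls have bounded moments, (b) and
H\"older's inequality give, for all $\epsilon>0$,
\begin{equation}
 \label{eq:UI}
 s\,\Prob\big(\mathcal B,\ \max_U|\zeta|>\epsilon\big)\le
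 K\epsilon^{-1}\Prob(\mathcal B)^{1/5}\,.
\end{equation}
The measures $\mathcal N_N$ are thus bounded and tight on each set
$\{\max_U|\zeta|>\epsilon\}$. Along a subsequence, they converge to a
measure $\mathcal N$ on trees carrying a nonzero harmonic function. The
tree marginal of $\mathcal N$ is absolutely continuous with respect to the
law of Sec.~\ref{sec:tree}.

The resampling of Sec.~\ref{sec:resample} remains valid after all
probabilities are multiplied by $s$. Events of probability $O(1/N)$ are
negligible because $s=o(N)$. Large degrees, errors in (d) or in
finite-depth approximations of the conductances, and the exceptional value
of $J$ are events that do not involve the source. They are negligible by
Eq.~\eqref{eq:UI}, applied in $G$ and in $\tilde G$. The same inequality
with large $\epsilon$ lets us assume that $\phi$ and $\tilde\phi$ are
$O(s)$ at the altered sites. By Eq.~\eqref{eq:two}, at most one of the
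independent neighborhoods in $G$ carries a nonzero limit of $\zeta$.

Under $\mathcal N$, therefore, at most one branch at the root has a
nonzero voltage, and the other branches are independent with their
ordinary laws. For a branch of type $\tau$, write the intensity of nonzero
voltages as $\Prob_\tau(dT)\,\Pi_T(dV)$. As in Sec.~\ref{sec:bulk}, the
same intensities describe the whole tree and the tree with one ring branch
removed. The recursion $V=\sum_w\theta_wV_w$ has only one nonzero term, so
that
\[
 \Pi_T(\pm V>1/k)=\sum_w\Pi_{T_w}\big(\pm V>1/(\theta_wk)\big)\,.
\]
The proof of Eq.~\eqref{eq:weakV} applies to these intensities and gives
admissibility. By the Lemma,
\begin{equation}
 \label{eq:Pi}
 \Pi_T(dV)=H_\pm\,dV/V^2\qquad\text{for }\pm V>0\,.
\end{equation}
For each bond at the root, at most one of $V_w$ and $V'_w$ is nonzero.
Given the whole tree, each of them has the intensity~\eqref{eq:Pi}.

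\subsection{Amplitude from Current Conservation}

For a monopole, (c) gives $H_-=0$. To find $H_+$, let
$\Psi(z)=\min\{(z-1)_+,1\}$ and
\[
 F(y)=\sum_{w\sim y}[\zeta(w)-\zeta(y)]_+\,
 [\Psi(\zeta(w))-\Psi(\zeta(y))]\,.
\]
Multiplying $Y\phi=N\delta_x-1$ by $\Psi(\zeta)$ and summing over sites,
we obtain
\begin{equation}
 s\langle F\rangle=\Psi(\zeta(x))-\langle\Psi(\zeta)\rangle\,.
\end{equation}
The expectation of the right side tends to $1$. This follows from (a) and
from the fact that $Z_{xx}=Z_{xy}+N(X_{xx}-X_{xy})$ is of order $N$, by
(d).

No part of this current is lost in the limit. If $F(y)\ne0$, then
$y\ne x$, $\zeta(y)<2$, and some neighbor has $\zeta>1$. Kirchhoff's law
at $y$ then gives
\[
 F(y)\le(3d_y+1)\,\mathbf 1\{\max_{w\sim y}\zeta(w)>1\}
 +\sum_{w\sim y}|\zeta(w)|\,\mathbf 1\{\zeta(w)<-1\}\,.
\]
The first term is uniformly integrable under $\mathcal N_N$ by
Eq.~\eqref{eq:UI}, and the integral of the second tends to zero by (c).
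Hence $\int F\,d\mathcal N=1$.

Under $\mathcal N$, a bond contributes to $F$ only if $V_w=V>0$ and
$V'_w=0$. Then $\zeta(o)=\kappa_wV/C'_w$ and
$\zeta(w)=(1+C'_w)\zeta(o)$ by Eq.~\eqref{eq:bond}. Consequently,
\begin{equation}
 1=H_+\E\sum_w\kappa_w\int_0^\infty
 \frac{\Psi((1+C'_w)z)-\Psi(z)}{z}\,dz
 =H_+\E\sum_w\kappa_w\ln(1+C'_w)=H_+h\,.
\end{equation}

For the dipole we again use symmetry. The quantity $\psi_e(x)/s$ is the
limit variable $V_w-V'_w$ of the monopole at $x$, evaluated on the bond
$e$. Bonds $e$ with small $\kappa_e$ or large degrees contribute
negligibly, by (a) for the dipole. Therefore
$s\,\Prob(|\psi_e(x)|>s)\to2/h$, which says that the dipole has
$H_++H_-=2/h$. Equations~\eqref{eq:psi}, \eqref{eq:bond} and
\eqref{eq:Pi} now give
\[
 t\,\E n_e(t)\to\frac12\int\sum_w
 \mathbf 1\{\kappa_w|V_w-V'_w|>1\}\,d\mathcal N
 =(H_++H_-)\,\M[1]=\frac{4p}h\,.
\]
The limit is the same for all subsequences, which proves
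Eq.~\eqref{eq:tail}.

To obtain the mean, write
$\sum_{f\ne e}|\Delta_{f,e}|=\int_0^1n_e(t)\,dt$. Since
Eq.~\eqref{eq:tail} holds for every sequence, it is uniform on
$\ln N/N\le t\le1/\ln N$. By (a), $\E n_e(t)\le K\min(N,1/t)$, so the
remaining values of $t$ contribute $O(\ln\ln N)$. Thus
\begin{equation}
 \E\sum_{f\ne e}|\Delta_{f,e}|=[4p/h+o(1)]\ln N\,.
\end{equation}
The number of bonds is exponentially concentrated around $(1+p)N$, and
Eq.~\eqref{eq:mean} follows.

\section{Summary and Conclusions}
\label{sec:concl}

We have proved the self-averaging and the inverse-square tail observed in
Ref.~\cite{LB}, and have replaced the empirical half-Lorentz law by the
exact limit~\eqref{eq:cdf}. A single constant, the entropy $h$, fixes the
width of this law, the amplitude of the tail on all intermediate scales,
and the mean.

Result~1 also suggests how a stochastic cascade model should be set up.
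Each bond keeps a fixed susceptibility $\kappa_f=1-R_{ij}$, which is
multiplied by an independent Lorentz variable for each randomly located
single-bond failure. Models that draw all factors independently omit this
persistent difference between bonds.

Our results hold at fixed $p$ and give no rate of convergence. The
crossover at $pN$ of order one is not covered, and Result~2 concerns
averages over the network and the failing bond.

\appendix

\section{Derivation of Properties (a)--(d)}
\label{app:bounds}

We write $\|F\|_q=\langle|F|^q\rangle^{1/q}$ and
$\mathcal E(F)=\langle F\,YF\rangle$, and $\partial U$ for the set of
bonds leaving $U$. The symbol $\Omega$ denotes network-dependent constants
all of whose moments are bounded uniformly in $N$.

\subsection{Expansion of Connected Sets}

Let $\alpha_x$ be the maximum of $\vol U/|\partial U|$ over connected sets
$U\ni x$ with $|U|\le N/2$. We show that $\alpha_x$ has bounded moments by
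counting connected sets, as in Ref.~\cite{AL}. For this purpose, shortcuts
may be allowed between all pairs. Our model results from that one by
conditioning on an event whose probability tends to $e^{-2p}$.

There are at most $u\binom ujN^{j-1}/(j-1)!$ sets $U\ni x$ of size $u$
that consist of $j$ arcs. By the weighted Cayley formula, the expected
number of trees of shortcuts connecting the arcs is at most
$(2p/N)^{j-1}u^{j-2}(u/j)^j$. The product of these bounds is at most
$(Ku/j)^{3j}$. Its sum over all $j$ is at most $K^u$, and its sum over
$j\le\delta u$ is at most $Ke^{pu/16}$ for small $\delta$.

A set with $j>\delta u$ has $|\partial U|\ge2\delta u$. For the other
sets, the number of outgoing shortcuts is independent of the internal
bonds and is binomial with mean at least $pu$. It is below $pu/2$ with
probability at most $e^{-pu/8}$. Furthermore, given a connecting tree, the
number of other shortcuts touching $U$ exceeds $K'u$ with probability at
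most $e^{-K'u}$, for large $K'$.

Except with probability exponentially small in $u$, all connected sets
$U\ni x$ with $u\le|U|\le N/2$ thus satisfy
$\vol U\le K|U|\le K^2|\partial U|$. Smaller connected sets are contained
in one of size $u$. Hence $\Prob(\alpha_x>Ku)$ decays exponentially for
$u\le N/2$. Since $\alpha_x\le N^2$, the moments are bounded.

\subsection{Poincar\'e Inequality and Level Sets}

Summing over components gives $|\partial U|\ge\sum_{x\in U}1/\alpha_x$
whenever $|U|\le N/2$. Let $F\ge0$ vanish on at least half of the sites.
Integrating over the level sets of $F^{5/3}$ and using the
Cauchy--Schwarz inequality, we find
\[
 \langle F^{5/3}/\alpha\rangle\le
 K\mathcal E(F)^{1/2}\langle dF^{4/3}\rangle^{1/2}\,.
\]
By H\"older's inequality, the left side is at least
$\|F\|_{3/2}^{5/3}/\|\alpha\|_9$, and
$\langle dF^{4/3}\rangle\le\|d\|_9\|F\|_{3/2}^{4/3}$. For an arbitrary
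function $F$, we apply this to $(F-\med F)_\pm$ and obtain
\begin{equation}
 \label{eq:P}
 \|F-\med F\|_{3/2}\le\Omega\,\mathcal E(F)^{1/2}\,.
\end{equation}

Next we use a level-set argument of the kind given in Ref.~\cite{BK}.
Suppose that $YF\le0$ away from $x$ and that $YF(x)\le N$. For $t>0$, the
set $U_t=\{F\ge\med F+t\}$ has at most $N/2$ sites. Each of its components
has a positive outflow and must therefore contain $x$. The outflow is at
most $N$, so at least half of the boundary bonds have a voltage drop of at
most $2N\alpha_x/\vol U_t$. Lowering $t$ by this amount multiplies the
volume by at least $1+1/(2\alpha_x)$. We repeat this step until the level
reaches zero. Summing the geometric series gives
\begin{equation}
 \label{eq:level}
 \vol U_t\le6\alpha_x^2N/t\,.
\end{equation}

Deleting one bond at most doubles $\alpha_x$, because $|\partial U|\ge2$.
The resistance between $m$ and $n$ after deleting $e$ is $1/\kappa_e-1$.
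Applying Eq.~\eqref{eq:level} at the maximum and the minimum of the
corresponding potential, we get
$1/\kappa_e\le1+24(\alpha_m^2+\alpha_n^2)$. Hence $1/\kappa_e$ has bounded
moments.

\subsection{Bounds on the Potentials}

Let $b_x$ be a median of $NX_{x\cdot}$, and put $F_x=NX_{x\cdot}-b_x$.
Multiplying $YF_x=N\delta_x-1$ by the negative part of $F_x$ gives
$\mathcal E((F_x)_-)\le\langle(F_x)_-\rangle$. With Eqs.~\eqref{eq:P} and
\eqref{eq:level}, it follows that
\[
 \|(F_x)_-\|_{3/2}\le\Omega\,,\qquad
 \vol\{|F_x|>t\}\le\Omega\alpha_x^2N/t\,.
\]

To compare the medians, take $t=2\Omega\sum_{x'}\alpha_{x'}^2$, where $x'$
runs over $x$ and its neighbors. There is then a site $z\ne x$ with
$|F_{x'}(z)|\le t$ for all these $x'$. Apply $Y$, in the variable $x$, to
$b_x=NX_{xz}-F_x(z)$. This yields $|(Yb_\cdot)(x)|\le1+2d_xt$, and so
$\|Yb_\cdot\|_3\le\Omega$. Since
$\mathcal E(b_\cdot)\le\|b_\cdot-\med b_\cdot\|_{3/2}\|Yb_\cdot\|_3$,
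Eq.~\eqref{eq:P} gives $\|b_\cdot-\med b_\cdot\|_{3/2}\le\Omega$.

At most a fraction $\Omega/t$ of the entries $NX_{xy}$ thus differ from
$\med b_\cdot$ by more than $t$. This implies
$|b-\med b_\cdot|\le\Omega$. As $Z_{xy}=F_x(y)+b_x-b$, we obtain (c) and
\begin{equation}
 \label{eq:W}
 \vol\{y:|Z_{xy}|>t\}\le NW_x/t\,,\qquad\|W_\cdot\|_{3/2}\le\Omega\,,
\end{equation}
with $W_x=\Omega(\alpha_x^2+|b_x-b|)$. For the monopole, this is (a) and,
by the symmetry of $Z$, also (b).

For the dipole, (a) holds with $W=2(W_m+W_n)/\kappa_e$, by H\"older's
inequality. To prove (b), split $t\,\Prob(|\psi_e(y)|>t\mid G,y)$ into the
contributions of bonds with $2^j\le1/\kappa_e<2^{j+1}$. By
Eq.~\eqref{eq:W} at $y$, the $j$th contribution has $L^{3/2}$ norm at most
$K2^j$. Its $L^1$ norm is at most $\E[W;1/\kappa_e\ge2^j]$, which decays
faster than any power of $2^{-j}$. By interpolation, the $L^{4/3}$ norms
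are summable.

\subsection{Local Limit of the Pseudo-Inverse}

For $\epsilon>0$, write
$X_{uv}=(Y+\epsilon)^{-1}_{uv}-1/(N\epsilon)+D_{uv}$. The matrix $D$
annihilates constants, and its other eigenvalues are
$\epsilon/[\lambda_i(\lambda_i+\epsilon)]$, where the $\lambda_i$ are the
positive eigenvalues of $Y$. These dominate the eigenvalues of the bare
ring. A centered Gaussian field $F$ with covariance $D$ therefore has mean
energy
\[
 N^{-1}\sum_i\epsilon/(\lambda_i+\epsilon)\le K\sqrt\epsilon\,.
\]
Since $\langle F\rangle=0$, Eq.~\eqref{eq:P} gives
$\langle D_{uu}^{1/2}\rangle\le\Omega\epsilon^{1/4}$. Together with
$|D_{uv}|^2\le D_{uu}D_{vv}$, this makes $D$ negligible near uniform sites
as $\epsilon\to0$.

The entry $(Y+\epsilon)^{-1}_{uv}$ is the mean time spent at $v$ by a walk
from $u$ that crosses each bond at unit rate and is killed at rate
$\epsilon$. From a uniform site, the walk makes $\langle d\rangle/\epsilon$
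jumps on average, so it rarely leaves a ball of large radius. We may thus
stop it at the boundary of such a ball, which makes the entry a local
quantity. On the tree, this quantity increases to $g(u,v)$ as the radius
grows and $\epsilon\to0$. This proves (d).

\section{Derivation of Eq.~\eqref{eq:sums} and of the Lemma}
\label{app:rigid}

Seen from $T_v$, the rest of the tree acts as a current source $j_v$ with
a shunt conductance $\gamma_v$. Start from $(\gamma,j)=(0,1)$ at the root,
and for a child $w$ of $v$ set
\begin{equation}
 \label{eq:norton}
 \Sigma_w=C_v-c_w\,,\qquad
 \gamma_w=\frac{\gamma_v+\Sigma_w}{1+\gamma_v+\Sigma_w}\,,\qquad
 j_w=j_v(1-\gamma_w)\,.
\end{equation}
Induction gives $\nu_v=j_vC_v/(C_v+\gamma_v)\le j_v$. Given the type of
$v$, the pair $(\gamma_v,j_v)$ is independent of $T_v$.

Let $\eta_\tau(\gamma)=\E_\tau[C/(C+\gamma)]$, which lies between a
constant $\eta_0>0$ and $1$ for $0\le\gamma\le1$. Starting
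Eq.~\eqref{eq:norton} from a general pair $(\gamma,j)$, define
\begin{equation}
 (\mathcal KF)(\tau,\gamma,j)=\E_\tau\sum_w
 \frac{(1-\gamma_w)\,\eta_{\tau_w}(\gamma_w)}{\eta_\tau(\gamma)}\,
 F(\tau_w,\gamma_w,j_w)\,.
\end{equation}
Current conservation gives $\mathcal K1=1$, so $\mathcal K$ is a Markov
kernel. It follows that $\E\sum_{|v|=l}j_v\le1/\eta_0$. If the root has
$d$ children, each weight in $\mathcal K$ is at least $\eta_0/(1+d)$.
There is thus a $\delta>0$ such that every step has $\Sigma_w\ge\delta$
with probability at least $\delta$. Such a step divides $j$ by at least
$1+\delta$. The mean of $j^{1/2}$ along the chain therefore decays
exponentially, and $\E\sum_{|v|=l}j_v^{3/2}\le Kq^l$. These two bounds
prove Eq.~\eqref{eq:sums}.

For the Lemma we adapt the maximum principle used in the proof of the
renewal theorem~\cite{Feller}. Replace $\rho$ by
$\epsilon^{-1}\int_0^\epsilon\rho(T,ke^u)\,du$. This function satisfies
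the same assumptions and lies between $\rho(T,k)$ and
$\rho(T,ke^\epsilon)$, so it suffices to treat it for each $\epsilon>0$.
Put
\[
 F(\tau,\gamma,j)=
 \frac{\E_\tau\,\rho\big(T,jC/(C+\gamma)\big)}{j\,\eta_\tau(\gamma)}\,,
 \qquad0<\gamma\le1\,.
\]
Then $F$ is bounded and $\mathcal KF=F$. The averaging makes $F$ Lipschitz
in $\ln j$. A change of $\ln\gamma$ alters $\ln[C/(C+\gamma)]$ by at most
the same amount. By monotonicity of $\rho$, the function $F$ is thus
uniformly continuous in $(\ln\gamma,\ln j)$.

Let $D$ be any bounded and uniformly continuous solution of
$\mathcal KD=D$. Call a sequence of states maximizing if $D$ tends to
$\sup D$ along it. If sets of successors of these states have
probabilities bounded away from zero, they contain another maximizing
sequence. Within two steps, we thus obtain a maximizing sequence of type R.

Let $\sigma>0$ belong to the support of $B/(1+B)$. A step from R to R with
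$\Sigma_w$ in any given neighborhood of $\sigma$ has a probability bounded
away from zero. By uniform continuity, the map~\eqref{eq:norton} with
$\Sigma_w=\sigma$ therefore preserves maximizing sequences. This map
contracts $\gamma$ toward the positive solution of
$\gamma_\sigma^2=\sigma(1-\gamma_\sigma)$. A diagonal argument yields a
sequence $j_a$ such that
\begin{equation}
 \label{eq:max}
 D\big(\mathrm R,\gamma_\sigma,j_a(1-\gamma_\sigma)^i\big)\to\sup D
 \qquad\text{for each }i=0,1,2,\dots
\end{equation}

Apply this to
$D=\pm[F(\tau,\gamma,j)-F(\tau,\gamma,j(1-\gamma_\sigma))]$. The sum over
$i<l$ telescopes, so $l\sup D\le2\sup F$ for every $l$. Hence $D=0$, and
$F$ has the period $\ln(1-\gamma_\sigma)$ in $\ln j$. Since $B$ is finite
but unbounded, the possible values of $\sigma$ accumulate at $1$. There
are thus arbitrarily small periods, and $F$ does not depend on $j$.
Equation~\eqref{eq:max} with $D=\pm F$ now gives $\sup F=\inf F=:H$. By
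continuity, $F=H$ also at $\gamma=0$.

Finally, let $\mathcal F_l$ be generated by the first $l$ generations.
Since $T_v$ is independent of $(\gamma_v,j_v)$,
\[
 \E[\rho(T,k)\mid\mathcal F_l]
 =\sum_{|v|=l}\E[\rho(T_v,\nu_vk)\mid\mathcal F_l]
 =Hk\sum_{|v|=l}\E[\nu_v\mid\mathcal F_l]=Hk\,.
\]
Martingale convergence completes the proof.

\section{Integrability of $a(T)$}
\label{app:a}

Equations~\eqref{eq:weakV} and \eqref{eq:stable} imply
$\Prob_\tau(|a|>t)\le K/t$. Let $\rho(T,k)$ be the number of infinite rays
$(v_l)$ from the root along which
$\liminf_l\nu_{v_l}|a(T_{v_l})|>1/k$. This function is additive, and
\[
 \rho(T,k)\le\liminf_{l\to\infty}\sum_{|v|=l}
 \mathbf 1\{\nu_v|a(T_v)|>1/k\}\,.
\]
It is admissible by Eq.~\eqref{eq:sums} and Fatou's lemma, so $\rho=Hk$.
Since $\rho$ is an integer for every $k$, we must have $H=0$. Almost
surely, the lower limit thus vanishes along every ray.

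Let $w^*$ be a child of the root with the largest $|a(T_w)|$, and put
$\beta(T)=|a(T)-\theta_{w^*}a(T_{w^*})|$. By Eq.~\eqref{eq:a}, $\beta$ is
at most $K(\mathcal S+1/C)$ plus the second largest $|a(T_w)|$, taken as
zero if there is only one child. The branches are independent, so the
second largest value exceeds $t$ with probability at most $K/t^2$. Hence
$\E_\tau\beta^{3/2}<\infty$. Following the ray that always chooses $w^*$,
we obtain
\[
 |a(T)|\le\sum_{l\ge0}\max_{|v|=l}\nu_v\beta(T_v)\,.
\]
By Eq.~\eqref{eq:sums}, the $l$th term has $L^{3/2}$ norm at most
$Kq^{2l/3}$. Therefore $a$ is integrable for each type. As $\kappa_w\le1$,
it is also integrable under $\M$.

\begin{thebibliography}{99}

\bibitem{LB} J.~Lehmann and J.~Bernasconi, Phys. Rev. E \textbf{95},
032310 (2017), arXiv:1610.06686.

\bibitem{KW} F.~Kaiser and D.~Witthaut, IEEE Access \textbf{9}, 67364
(2021).

\bibitem{Strake} J.~Strake, F.~Kaiser, F.~Basiri, H.~Ronellenfitsch, and
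D.~Witthaut, \emph{Non-local impact of link failures in linear flow
networks}, arXiv:1811.08683.

\bibitem{ACE} P.~Akara-pipattana, T.~Chotibut, and O.~Evnin,
\emph{Resistance distance distribution in large sparse random graphs},
arXiv:2107.12561.

\bibitem{SRS} A.~Schild, S.~Rao, and N.~Srivastava, \emph{Localization of
electrical flows}, arXiv:1708.01632.

\bibitem{GNS} O.~Gurel-Gurevich, A.~Nachmias, and S.~Sachdeva (2026), as
quoted in Lemma~3 of arXiv:2612.36280.

\bibitem{AB} D.~J.~Aldous and A.~Bandyopadhyay, Ann. Appl. Probab.
\textbf{15}, 1047 (2005).

\bibitem{DL} R.~Durrett and T.~M.~Liggett, Z. Wahrsch. Verw. Gebiete
\textbf{64}, 275 (1983).

\bibitem{Caliebe} A.~Caliebe, Adv. Appl. Probab. \textbf{35}, 377 (2003).

\bibitem{AM} G.~Alsmeyer and M.~Meiners, Probab. Theory Relat. Fields
\textbf{155}, 165 (2013).

\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres, Ergodic Theory Dynam.
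Systems \textbf{15}, 593 (1995).

\bibitem{Lin} S.~Lin, \emph{Harmonic measure for biased random walk in a
supercritical Galton--Watson tree}, arXiv:1707.01811.

\bibitem{Rousselin} P.~Rousselin, \emph{Invariant measures, Hausdorff
dimension and dimension drop of some harmonic measures on Galton--Watson
trees}, arXiv:1708.06965.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory
and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971),
Chaps.~XI and XVII.

\bibitem{AL} L.~Addario-Berry and T.~Lei, Adv. Appl. Probab. \textbf{47},
37 (2015).

\bibitem{BK} I.~Benjamini and G.~Kozma, Combinatorica \textbf{25}, 645
(2005).

\end{thebibliography}

\end{document}
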